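\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Uniqueness of the Family of Algebraic Closed Geodesics \\
on an Ellipsoid of Transcendental Shape
\footnote{AMS Subject Classification 14H52, 14H70, 37J35, 53C22}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an ellipsoid in $\R^{n+1}$, $n\ge2$, with distinct axes, the algebraic
geodesics that lie in no coordinate hyperplane come in families. Each family
is attached to a hyperelliptic tangential cover of an elliptic curve, and the
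degree of the cover can be arbitrarily large. We prove that if at least one
ratio of the axes is transcendental, then there is at most one such family,
over all degrees and including singular Liouville tori. Hence, up to
similarity, only countably many ellipsoids carry more than one.

The proof follows isoperiodic deformations of the covers to the soliton limit
and compares their quasi-momenta there. The hypothesis cannot be dropped:
triaxial ellipsoids with two families are dense, and we give one explicitly.
We also show how to write the equations of an algebraic geodesic in any
dimension and for any degree.
\end{abstract}

\section{Introduction}
Since the work of Jacobi and Weierstrass, geodesics on a triaxial ellipsoid
have been described by a straight line motion on the Jacobian of a genus 2
curve. Moser \cite{Moser} and Kn\"orrer \cite{Knorr} treated the
$n$-dimensional ellipsoid
\begin{equation}\label{Q}
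Q=\{A_1X_1^2+\dots+A_{n+1}X_{n+1}^2=1\}\subset\R^{n+1},\qquad
0<A_1<\dots<A_{n+1},
\end{equation}
and related its geodesics to finite-gap potentials.

A geodesic is {\it algebraic} if it lies on an algebraic curve. We call it
{\it full} if it lies in no coordinate hyperplane. The coordinate sections of
$Q$ are totally geodesic ellipsoids, so it suffices to study full geodesics,
with $n\ge2$.

Fedorov \cite{Fed} showed that the hyperelliptic tangential covers of
Treibich and Verdier \cite{TV} produce families of algebraic closed geodesics.
For $n=2$ and covers of degree $N=3,4$ he found the surfaces that cut them
out. Abenda and Fedorov \cite{AF} parameterized such geodesics by
one-dimensional theta-functions. Abenda \cite{Ab} proved that on regular tori
every doubly periodic geodesic comes from a tangential cover, and that the
corresponding parameters are dense.

These results start from a cover and produce ellipsoids. They do not say how
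many covers belong to a {\it given} ellipsoid. Both \cite[Section 3]{Fed} and
\cite[Remark 4.3]{AF} point out that the analysis of one degree leaves all
other degrees open. In view of the density theorem, the other degrees cannot
be excluded by inequalities on the axes. We know of no published bound for the
number of families on an ellipsoid.

Call the point $(A_1:\dots:A_{n+1})$ the {\it shape} of $Q$. The shape is
{\it algebraic} if all the ratios $A_i/A_j$ are algebraic numbers, and
{\it transcendental} otherwise. Our main result, Theorem \ref{main}, is the
following.

\begin{quote}\it
In every dimension, an ellipsoid of transcendental shape carries at most one
family of full algebraic geodesics.
\end{quote}

For a triaxial ellipsoid this means that all algebraic geodesics other than
the three principal ellipses touch the same caustic. In particular, on all but
countably many of the shapes found in \cite{Fed}, the list of algebraic
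geodesics obtained there is complete. The theorem also gives a simple
necessary condition for a family to exist.

\paragraph{Contents of the paper.}
Section 2 attaches a finite-gap spectrum to a full closed geodesic and recalls
when the geodesic is algebraic. On regular tori this is known
\cite{Knorr,Fed,Ab}; we give proofs because we need the singular tori as well.

In Section 3 we deform the spectrum, keeping the ratios of the real
frequencies and of the imaginary frequencies fixed. The use of frequencies as
coordinates, and the reflection exchanging the two kinds, go back to McKean
and van Moerbeke \cite{MM} and were applied to geodesics in \cite{Ab}.
Isoperiodic deformations of one differential are studied in \cite{GS,DS}, and
our identity (\ref{bezout}) is of the kind used for a pair of differentials in
\cite{KSS}. We show that the ratio $A_1/A_{n+1}$ is a global parameter of the
deformation and can be decreased to zero.

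Section 4 proves that the resulting curve of shapes determines the
deformation, and deduces the main theorem. Section 5 gives equations of the
geodesics. Section 6 treats the triaxial case and shows that algebraic shapes
can carry two families.

\section{The spectrum of a geodesic and hyperelliptic \\ tangential covers}

Let $A=\mathrm{diag}(A_1,\dots,A_{n+1})$. In the natural parameter $t$ a
geodesic satisfies $\ddot X=-J\,|AX|^{-4}AX$, where
$J=|AX|^2(A\dot X,\dot X)>0$ is the Joachimsthal integral. Following
\cite{Knorr}, put
$$
\varphi=1/|AX|,\qquad q=\varphi AX,\qquad ds=\sqrt J\,\varphi^2dt,
$$
and write a prime for $d/ds$. The equation becomes
\begin{equation}\label{geo}
(\varphi^2X')'=-\varphi^2AX .
\end{equation}
With $u=\varphi''/\varphi$ and $L=-d^2/ds^2+u$, this gives
\begin{equation}\label{neu}
L\varphi=0,\qquad Lq_i=A_iq_i,\qquad \sum q_i^2=1,\qquad
\sum q_i^2/A_i=\varphi^2 .
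\end{equation}

Products of two solutions of $L\psi=z\psi$ satisfy
\begin{equation}\label{third}
U'''=4(u-z)U'+2u'U .
\end{equation}
This equation has the first integral
$I(U)=(z-u)U^2+\frac12UU''-\frac14U'^2$, which vanishes exactly when $U$ is
the square of a solution $\psi$. Let $a(z)=\prod(z-A_i)$ and
\begin{equation}\label{U}
U(z,s)=a(z)\sum_{i=1}^{n+1}\frac{q_i^2(s)}{z-A_i}.
\end{equation}
Since $\sum q_i^2=1$, this is a monic polynomial in $z$ of degree $n$, and it
solves (\ref{third}). The polynomial $I(U)$ is monic of degree $2n+1$ and
vanishes at $0,A_1,\dots,A_{n+1}$.

\paragraph{Finite-gap potentials.}
A {\it spectrum} of genus $g$ is a list $Z=(z_0<z_1<\dots<z_{2g})$. Its
{\it bands} and {\it gaps} are
$$
B_j=[z_{2j-2},z_{2j-1}],\qquad G_j=(z_{2j-1},z_{2j}),\qquad j=1,\dots,g.
$$
We attach to it a curve and a space of holomorphic differentials:
$$
\Gamma:\ w^2=R(z)=\prod_{j=0}^{2g}(z-z_j),\qquad
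\Omega=\mathrm{span}\Big\{\frac{z^kdz}{w}:\ 0\le k\le g-2\Big\}.
$$
We use the following classical facts (see \cite{MM,DMN} and
\cite[Chapter IIIa]{Mum}).

\begin{description}
\item{(H1)} Let $u$ be smooth, real and periodic. If $L\psi=z\psi$ has a
positive periodic solution, then $z$ is the bottom of the spectrum of $L$. At
an edge of the spectrum every periodic solution of (\ref{third}) is the square
of a solution $\psi$. For non-real $z$ the periodic solutions of (\ref{third})
form a line.

\item{(H2)} The real finite-gap potentials with spectrum
$B_1\cup\dots\cup B_g\cup[z_{2g},\infty)$ form a $g$-dimensional torus, which
contains every periodic potential with this spectrum. For each of them
(\ref{third}) has a solution $U_Z=\prod_{j=1}^g(z-\mu_j(s))$ with $I(U_Z)=R$.
Here $\mu_j$ oscillates through the closure of $G_j$, and is periodic if $u$
is.

\item{(H3)} The $\mu_j(s)$ lift to a divisor on $\Gamma$ whose Abel image
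moves uniformly on $\Jac(\Gamma)$ in the direction annihilated by $\Omega$.
The coefficients of $U_Z$ are meromorphic functions on $\Jac(\Gamma)$ with
poles only on the theta-divisor $\Theta$, of order at most 2. They define a
finite map $\Jac(\Gamma)\setminus\Theta\to\C^g$.
\end{description}

We call $Z$ {\it tangential of degree $N$} if the direction annihilated by
$\Omega$ is tangent to an elliptic curve ${\cal E}\subset\Jac(\Gamma)$ with
$\Theta\cdot{\cal E}=N$. That is, $(\Gamma,\infty)$ is an $N$-fold
hyperelliptic tangential cover of $\cal E$. This definition applies to any
list of distinct complex numbers $z_j$. It is invariant under affine changes
of $z$ and under field automorphisms of $\C$.

We call $Z$ {\it admissible} for $Q$ if all the $A_i$ belong to $Z$,
$$
z_0=0,\qquad z_1=A_1,\qquad z_{2g}=A_{n+1},
$$
and each of $B_2,\dots,B_g$ has at least one end among the $A_i$. The points
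$A_i$ of $Z$ are then called {\it marked}. Exactly $n-g$ of the bands
$B_2,\dots,B_g$ have two marked ends, and $2\le g\le n$.

\begin{lemma}\label{closed}
An algebraic geodesic is closed.
\end{lemma}

\noindent{\it Proof.} The unit tangent vector is an algebraic function along
the geodesic. So the Zariski closure $\cal C$ of the orbit $(X,\dot X)$ is a
curve. It is invariant under the geodesic flow, which has no fixed points. A
real singular point of $\cal C$ would therefore move through infinitely many
singular points, which is impossible. Thus ${\cal C}(\R)$ is a compact
one-dimensional manifold, and the orbit is one of its circles. $\square$

\begin{proposition}\label{spec}
\begin{description}
\item{1).} For a full closed geodesic, $u$ is a finite-gap potential whose
spectrum $Z$ is admissible for $Q$. Moreover $U=S\,U_Z$, where the polynomial
$S(z)$ does not depend on $s$.
\item{2).} For every admissible $Z$ there are full geodesics with $U=S\,U_Z$.
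\item{3).} Such a geodesic is algebraic if and only if $Z$ is tangential.
\end{description}
\end{proposition}

\noindent{\it Proof.} 1). The functions $u$, $\varphi$, $U$ are periodic. By
(H1) the spectrum starts at $0$ and all its edges are roots of $I(U)$, so
there are finitely many gaps. By (H1) again, $S=U/U_Z$ does not depend on $s$.
This rational function has no poles, because no $\mu_j$ is constant. Hence
$I(U)=S^2R$. Since $q_i\not\equiv0$, we have $S(A_i)\ne0$, and so $R(A_i)=0$.

For generic $s$, (\ref{U}) shows that $U$ has exactly one zero in each
interval $(A_i,A_{i+1})$. Therefore $A_1<\mu_1$, $\mu_g<A_{n+1}$, and some
$A_i$ lies between $\mu_{j-1}$ and $\mu_j$ for each $j\ge2$. As the $A_i$ are
positive points of $Z$, this is admissibility.

2). Take any potential from (H2). Let $S$ be monic, with one zero inside each
band that has two marked ends, and put $U=S\,U_Z$. The $n$ zeros of $U$
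interlace with the $A_i$. So the residues of $U/a$ are non-negative, and their
sum is 1. Since $I(U)=S^2R$ vanishes at $A_i$, these residues are squares of
real solutions $q_i\not\equiv0$ of $Lq_i=A_iq_i$. Likewise
$-U(0,s)/a(0)=\sum q_i^2/A_i>0$ is the square of a solution $\varphi>0$ of
$L\varphi=0$. The curve $X_i=q_i/(A_i\varphi)$ lies on $Q$ and satisfies
(\ref{geo}), so it is a full geodesic.

3). The $X_i^2$ and the coefficients of $U_Z$ are rational functions of each
other. By (H3), the geodesic is algebraic if and only if the Zariski closure
of its straight line in $\Jac(\Gamma)$ is a curve. That closure is a translate
of an Abelian subvariety, and the claim follows. $\square$
\medskip

A {\it family} of algebraic geodesics is the set of all full geodesics on $Q$
with a given admissible tangential spectrum. By Lemma \ref{closed} and
Proposition \ref{spec}, each full algebraic geodesic belongs to exactly one
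family.

\paragraph{Remark.}
The $n-1$ roots of $S^2R/(z\,a(z))$ are the reciprocals of the parameters of
the caustics \cite{Knorr}. If $g=n$, which is always so for $n=2$, a family
consists of the geodesics with fixed caustics, as in \cite{Fed}. If $g<n$,
then $n-g$ caustics are double and their parameters are free. One family then
fills a continuum of singular tori. This is why we count spectra rather than
tori.

\section{Isoperiodic deformations of a spectrum and \\ their soliton limit}

We now rescale so that $A_{n+1}=1$, and consider spectra with $g\ge2$ in the
simplex
$$
\Delta_g=\{0=z_0<z_1<\dots<z_{2g}=1\}.
$$
We write $\theta=z_1$. For an admissible spectrum, $\theta=A_1/A_{n+1}$.

The cycles around the bands and around the gaps form a basis of
$H_1(\Gamma,\Z)$. Each of the two kinds spans a Lagrangian subspace. We use
this basis to identify the homology groups for all $Z\in\Delta_g$ and for
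nearby complex $Z$. Put
$$
V(Z)=\Big\{\delta\in H_1(\Gamma,\R):\ \oint_\delta\omega=0\ \text{ for all }
\omega\in\Omega\Big\}.
$$
The space $H_1(\Gamma,\R)$ is the tangent space of $\Jac(\Gamma)$, and $V(Z)$
is the complex line in it annihilated by $\Omega$. So $V(Z)$ is a real 2-plane
depending continuously on $Z$, and the intersection form is non-degenerate on
it. The spectrum is tangential of degree $N$ exactly when
$V(Z)\cap H_1(\Gamma,\Z)$ has a basis $\delta_1,\delta_2$ with
$\delta_1\cdot\delta_2=N$.

\paragraph{Two quasi-momenta.}
For $Z\in\Delta_g$ define monic polynomials $P_\pm$ of degree $g$ by
$$
\int_{G_j}\frac{P_+\,dz}{|w|}=0,\qquad \int_{B_j}\frac{P_-\,dz}{|w|}=0,
\qquad j=1,\dots,g .
$$
Each condition forces a change of sign in the corresponding interval. Hence
$P_\pm$ exist and are unique, $P_+$ has one simple zero $\nu_j$ in each gap,
and $P_-$ has one simple zero inside each band. Put
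$$
\beta_j=\int_{B_j}\Big|\frac{P_+}{w}\Big|dz,\qquad
\gamma_j=\int_{G_j}\Big|\frac{P_-}{w}\Big|dz,\qquad
k_j=\frac{\gamma_j+\dots+\gamma_g}{\gamma_1+\dots+\gamma_g},
$$
so that $1=k_1>k_2>\dots>k_g>0$. The reflection $z\mapsto1-z$ exchanges bands
with gaps, and $\beta_j$ with $\gamma_{g+1-j}$.

The differentials of the second kind $P_+dz/w$ and $iP_-dz/w$ have real
periods. Let $\delta_\pm\in H_1(\Gamma,\R)$ be their Poincar\'e duals. By the
bilinear relations, for any differential $\eta$ of the first or second kind,
\begin{equation}\label{bil}
\oint_{\delta_\pm}\eta=c_\pm\sum\Res\Big[\Big(\int\eta\Big)
\frac{P_\pm\,dz}{w}\Big],
\end{equation}
with constants $c_\pm\ne0$. The elements of $\Omega$ have at least a double
zero at $\infty$, where $P_\pm dz/w$ has a double pole. Hence
$$
V(Z)=\R\delta_+\oplus\R\delta_- .
$$
The cycle $\delta_+$ is a combination of gap cycles, and its intersection
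numbers with the band cycles are $\pm2\beta_j$. Similarly, $\delta_-$ is a
combination of band cycles, with intersection numbers $\pm2\gamma_j$ with the
gap cycles. So $V(Z)$ determines the ratios $\beta_1:\dots:\beta_g$ and
$\gamma_1:\dots:\gamma_g$, and therefore the $k_j$. If $Z$ is tangential, all
these are rational.

In the upper half-plane choose $w>0$ for $z>1$ and set
$$
\Phi(z)=\int_1^z\frac{P_-\,dz}{w}=O(|z|^{1/2}),\qquad z\to\infty .
$$
This is a comb function in the sense of \cite{EY}. On the gaps and on
$(-\infty,0)$ one has $P_-/w=-i|P_-/w|$. On a band, $P_-/w$ is positive to the
left of the zero of $P_-$ and negative to the right of it. This gives the
boundary values of $\Phi$:
\begin{equation}\label{comb}
\begin{array}{ll}
\re\Phi=0,\ \ \im\Phi\text{ strictly decreasing}
 &\text{on the gaps and on }(-\infty,0),\\[2pt]
\re\Phi>0,\ \ \im\Phi=\gamma_j+\dots+\gamma_g&\text{inside }B_j,\\[2pt]
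\re\Phi>0,\ \ \im\Phi=0&\text{on }(1,\infty).
\end{array}
\end{equation}

\begin{lemma}\label{local}
Let $Z^0\in\Delta_g$. The complex $Z$ near $Z^0$ with $z_0=0$, $z_{2g}=1$ and
$V(Z)=V(Z^0)$ form the graph of an analytic map $\theta\mapsto Z(\theta)$,
which is real for real $\theta$. If $\delta_+$ and $\delta_-$ are replaced by
nearby real combinations of gap cycles and of band cycles respectively, the
same holds for the plane they span, and the map depends analytically on them.
\end{lemma}

\noindent{\it Proof.} Fix the cycles $\delta_\pm$ of $Z^0$. The condition
$V(Z)=V(Z^0)$ is the system of $2g-2$ analytic equations
$$
\oint_{\delta_\pm}\frac{z^kdz}{w}=0,\qquad k=0,\dots,g-2 .
$$
Up to constant factors they are real for real $Z$. By the implicit function
theorem, it suffices to show that a solution $\xi=(\xi_0,\dots,\xi_{2g})$ of
the linearized system at $Z^0$ with $\xi_0=\xi_1=\xi_{2g}=0$ is zero. In this
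proof a prime means $d/dz$.

The derivative of $z^kdz/w$ with respect to $z_j$ is
$\eta=z^kdz/(2(z-z_j)w)$. For this $\eta$ the only residue in (\ref{bil}) is
at the branch point $z_j$, and it equals $-2z_j^kP_\pm(z_j)/R'(z_j)$. So the
linearized system is
$$
\sum_{j=0}^{2g}\xi_j\,\frac{z_j^kP_\pm(z_j)}{R'(z_j)}=0,\qquad k=0,\dots,g-2 .
$$
Let $C_\pm$ be the polynomials of degree at most $2g$ with
$C_\pm(z_j)=\xi_jP_\pm(z_j)$ for all $j$. By partial fractions, the system
says that $C_\pm/R=O(z^{-g})$ at infinity, that is, $\deg C_\pm\le g+1$. The
polynomial $C_+P_--C_-P_+$ then has degree at most $2g+1$ and vanishes at
every $z_j$. Thus, for some constant $c$,
\begin{equation}\label{bezout}
C_+P_--C_-P_+=cR .
\end{equation}
It follows that
$$
\frac{C_+(z)}{P_+(z)}=\ell(z)+c\sum_{j=1}^g\frac{\rho_j}{z-\nu_j},\qquad
\rho_j=\frac{R(\nu_j)}{P_+'(\nu_j)P_-(\nu_j)},\qquad\deg\ell\le1 .
$$
We have $R(\nu_j)<0$, while $P_+'(\nu_j)$ and $P_-(\nu_j)$ both have the sign
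$(-1)^{g-j}$. So every $\rho_j$ is negative.

The function $C_+/P_+$ vanishes at $0,\theta,1$. Its second divided difference
at these points gives
$$
c\sum_{j=1}^g\frac{\rho_j}{\nu_j(\nu_j-\theta)(1-\nu_j)}=0 .
$$
Since $\theta<\nu_j<1$, all terms of the sum are negative. Hence $c=0$, and
then $\ell=0$ and $C_+=0$. As $P_+(z_j)\neq0$, we get $\xi=0$. $\square$
\medskip

A connected component of a level set of $V$ in $\Delta_g$ will be called a
{\it leaf}. The numbers $k_j$ are constant on a leaf. If one spectrum on a
leaf is tangential, then all are.

\begin{lemma}\label{global}
Every leaf is the graph of a real analytic map $\theta\mapsto Z(\theta)$ on
the interval
$$
0<\theta<\theta_*=\Big(\frac{\beta_1}{\beta_1+\dots+\beta_g}\Big)^2 .
$$
As $\theta\to0$, both ends of the band $B_j$ tend to $1-k_j^2$.
\end{lemma}

\noindent{\it Proof.} We first compare $\gamma_j$ with the length $|G_j|$.
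Below, $c$ and $C$ are positive constants depending only on $g$. Since
$|R|\le1$ on $[0,1]$ and $P_-$ is monic,
\begin{equation}\label{low}
\gamma_j\ge\int_{G_j}|P_-|\,dz\ge c\,|G_j|^{g+1}.
\end{equation}

Extend $h=\re\Phi$ to $\C$ by $h(\bar z)=h(z)$. By (\ref{comb}) and the
Cauchy--Riemann equations, $h$ is subharmonic. Its Riesz measure $m$ is
$\pi^{-1}|P_-/w|\,dx$, carried by the gaps and by $(-\infty,0)$. All zeros of
$P_-$ and $R$ lie in $[0,1]$, so $|P_-/w|\le C$ on the circle $|z|=3$. As
$h(-3)=0$, the function $h$ is bounded above by a constant on this circle,
hence inside it. Also $h\ge0$ on $[0,1]$. Jensen's formula for the unit disc
centered at $x\in[0,1]$ now gives
\begin{equation}\label{up}
m\big([x-\varepsilon,x+\varepsilon]\big)\le\frac{C}{\log(1/\varepsilon)},
\qquad0<\varepsilon<1 .
\end{equation}
By (\ref{low}) and (\ref{up}), along any sequence in $\Delta_g$ we have
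$\gamma_j\to0$ if and only if $|G_j|\to0$. By reflection, $\beta_j\to0$ if and
only if $|B_j|\to0$.

By Lemma \ref{local}, a leaf is a graph over an open interval
$(\theta_-,\theta_+)$. Let $\theta$ tend to one of the ends along a sequence
for which $Z(\theta)$ converges. The leaf is closed in $\Delta_g$, so the
limit is on the boundary of $\Delta_g$, and some band or gap shrinks to a
point. The ratios of the $\beta_j$ and of the $\gamma_j$ are constant.
Therefore either all bands shrink or all gaps shrink.

Suppose that the bands shrink, $B_j\to x_j$. Then $x_1=0$ and $\theta\to0$.
Furthermore
$$
P_-\to\prod(z-x_j),\qquad R\to(z-1)\prod(z-x_j)^2 .
$$
So $|P_-/w|\to(1-z)^{-1/2}$ locally uniformly on $(0,1)$ away from the $x_j$.
By (\ref{up}) we may pass to the limit in the integrals, and obtain
$\gamma_j+\dots+\gamma_g\to2\sqrt{1-x_j}$. Hence $x_j=1-k_j^2$.

If the gaps shrink, the same computation for the reflected spectrum shows that
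$G_1$ shrinks to $\theta_*$, so $\theta\to\theta_*$.

Thus both $\theta_-$ and $\theta_+$ belong to $\{0,\theta_*\}$, which forces
$\theta_-=0$ and $\theta_+=\theta_*$. As $\theta\to0$ only the first case can
occur, and the limit is the same for all sequences. $\square$

\section{Uniqueness of the algebraic family on an \\ $n$-dimensional ellipsoid}

\begin{theorem}\label{main}
Let $n\ge2$ and let the ellipsoid (\ref{Q}) have transcendental shape.
\begin{description}
\item{1).} $Q$ carries at most one family of algebraic geodesics.
\item{2).} Suppose it carries one. Then $A_1/A_{n+1}$ is transcendental, and
all the ratios $A_i/A_j$ are algebraic over $\Q(A_1/A_{n+1})$. Moreover, there
are rational numbers $1>r_2\ge\dots\ge r_n>0$ such that every homogeneous
polynomial with algebraic coefficients vanishing at $(A_1,\dots,A_{n+1})$ also
vanishes at
$$
(0,\ 1-r_2^2,\ \dots,\ 1-r_n^2,\ 1).
$$
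\end{description}
\end{theorem}

\paragraph{Remark.}
The bound is attained for every tangential cover with real branch points and
every admissible marking. Indeed, by Lemma \ref{global} its leaf gives an arc
of shapes parameterized by $A_1/A_{n+1}$. At each transcendental value of this
parameter the ellipsoid has exactly one family.
\medskip

We first show that the marked points and the numbers $k_j$ determine a
spectrum with short bands. It does not matter which end of a band is marked.

\begin{lemma}\label{compare}
Let $Z,\tilde Z\in\Delta_g$ have the same numbers $k_1,\dots,k_g$. Suppose
that $B_1=\tilde B_1$, that $B_j$ and $\tilde B_j$ have a common end
$\alpha_j$ for $j=2,\dots,g$, and that the intervals $I_j=B_j\cup\tilde B_j$
are pairwise disjoint. Then $Z=\tilde Z$.
\end{lemma}

\noindent{\it Proof.} In the upper half-plane consider
$$
D=\frac{\Phi}{\gamma_1+\dots+\gamma_g}
-\frac{\tilde\Phi}{\tilde\gamma_1+\dots+\tilde\gamma_g}.
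$$
We find the sign of $\im D^2=2\re D\,\im D$ on the real line from
(\ref{comb}). On $(1,\infty)$ and on $B_j\cap\tilde B_j$ we have $\im D=0$. At
points $x<1$ outside all the $I_j$ we have $\re D=0$.

Let $x$ be an interior point of $B_j\setminus\tilde B_j$. It lies in a gap of
$\tilde Z$, so $\re D>0$. The first term of $D$ has imaginary part $k_j$. The
imaginary part of the second fraction is greater than $k_j$ to the left of
$\tilde B_j$ and less than $k_j$ to the right of it. Since
$\alpha_j\in\tilde B_j$, the sign of $\im D$ is that of $x-\alpha_j$.
Exchanging $Z$ and $\tilde Z$ does not change $D^2$. Hence
\begin{equation}\label{sign}
(x-\alpha_j)\im D^2(x)>0\quad\text{inside }B_j\setminus\tilde B_j
\text{ and inside }\tilde B_j\setminus B_j,
\end{equation}
and $\im D^2=0$ almost everywhere else.

Choose a point $t_j$ between $I_j$ and $I_{j+1}$ for $j=2,\dots,g-1$, and put
$$
F(z)=D^2(z)\,\frac{(z-t_2)\cdots(z-t_{g-1})}
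{z(z-1)(z-\alpha_2)\cdots(z-\alpha_g)} .
$$
Each point $\alpha\in\{0,1,\alpha_2,\dots,\alpha_g\}$ is a branch point of
both curves, and $D(\alpha)=0$. So $D^2=O(|z-\alpha|)$ there, and $F$ is
bounded. At infinity $D^2=O(|z|)$, and therefore $F=O(|z|^{-2})$. By Cauchy's
theorem,
$$
\int_\R\im F(x)\,dx=0 .
$$

On $I_j$ the numerator of the fraction has $g-j$ negative factors. So does the
product of the $x-\alpha_l$ with $l\ne j$, and $x(x-1)<0$. The fraction thus
has the sign of $\alpha_j-x$. By (\ref{sign}), $\im F<0$ inside the symmetric
differences of the bands, and $\im F=0$ almost everywhere else. The integral
can vanish only if $B_j=\tilde B_j$ for all $j$. $\square$
\medskip

A marking of one spectrum extends along its leaf by marking the $z_j$ with the
same indices. A marked leaf thus defines a curve of shapes.

\begin{proposition}\label{rigid}
Let $Z(\theta)$ and $\tilde Z(\theta)$ be leaves of genera $g$ and $\tilde g$
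with admissible markings. If their marked points coincide for all $\theta$ in
some interval, then $g=\tilde g$ and $Z(\theta)=\tilde Z(\theta)$ on that
interval.
\end{proposition}

\noindent{\it Proof.} By Lemma \ref{global} both leaves extend analytically
over all smaller positive $\theta$, and their marked points still coincide.
Let $\theta\to0$. Every band has a marked end, so the set of limits of the
marked points is
$$
\{1-k_1^2<1-k_2^2<\dots<1-k_g^2<1\}.
$$
The same holds for $\tilde Z$. Hence $g=\tilde g$ and $k_j=\tilde k_j$.

For small $\theta$, the bands $B_j$ and $\tilde B_j$ both lie in a small
neighborhood of $1-k_j^2$. A marked end of $B_j$ is a point of $\tilde Z$ in
this neighborhood, so it is an end of $\tilde B_j$. Also
$B_1=\tilde B_1=[0,\theta]$. Lemma \ref{compare} gives
$Z(\theta)=\tilde Z(\theta)$ for small $\theta$, and by analyticity on the
original interval. $\square$
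\medskip

\noindent{\it Proof of Theorem} \ref{main}. Let $A_{n+1}=1$, and let
$Z^0\in\Delta_g$ and $\tilde Z^0\in\Delta_{\tilde g}$ be admissible tangential
spectra, of degrees $N$ and $\tilde N$. We allow them to be equal. We shall
show that their leaves have the same marked points.

First, a complex tangential $Z$ of the same degree $N$, sufficiently close to
$Z^0$, satisfies $V(Z)=V(Z^0)$. To see this, let $\Pi(Z)$ be the projector of
$H_1(\Gamma,\R)$ onto $V(Z)$ along its symplectic complement. It is continuous
in $Z$. If $Z$ is tangential of degree $N$, then
$$
N\,\Pi(Z)\,x=(x\cdot\delta_2)\,\delta_1-(x\cdot\delta_1)\,\delta_2
$$
is given by an integer matrix. Near $Z^0$ this matrix must equal $N\Pi(Z^0)$.
The same applies to $\tilde Z^0$.

Now let $Y\subset\C^{2g-1}\times\C^{2\tilde g-1}$ be the smallest algebraic
variety defined over $\overline\Q$ that contains $(Z^0,\tilde Z^0)$. It is
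irreducible. Since the shape is transcendental, $\dim Y\ge1$. The marked
coordinates of $Z$ and $\tilde Z$ agree on all of $Y$, because this is a set
of linear equations over $\Q$.

The images of $(Z^0,\tilde Z^0)$ under the automorphisms of $\C$ over
$\overline\Q$ are exactly the points of $Y$ lying on no proper subvariety
defined over $\overline\Q$. There are countably many such subvarieties, so
these images are dense in $Y$ in the usual topology. Each image is a pair of
tangential spectra of degrees $N$ and $\tilde N$. By the first step and Lemma
\ref{local}, the images close to $(Z^0,\tilde Z^0)$ lie on the smooth complex
curve
$$
\theta\mapsto\big(Z(\theta),\tilde Z(\theta)\big).
$$
The parameter is the same in both entries because $z_1=\tilde z_1$ on $Y$. By
density, the germ of $Y$ at $(Z^0,\tilde Z^0)$ is contained in this curve. As
$\dim Y\ge1$, the two germs coincide.

So the marked points of $Z(\theta)$ and $\tilde Z(\theta)$ agree for all
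$\theta$ near $A_1$. Proposition \ref{rigid} gives $Z^0=\tilde Z^0$, which
proves 1).

We have also shown that $Y$ is a curve on which $z_1$ is not constant, and
that $(Z^0,Z^0)$ is a generic point of it. This gives the first two assertions
of 2). A polynomial over $\overline\Q$ vanishing at $(A_1,\dots,A_{n+1})$
vanishes on $Y$. Hence it vanishes at the marked points of $Z(\theta)$ for
$\theta$ near $A_1$, and then on the whole leaf. Let $\theta\to0$ and apply
Lemma \ref{global}. Each of $A_2,\dots,A_n$ is an end of a band $B_j$ with
$j\ge2$, and $k_j$ is a rational number in $(0,1)$. $\square$

\paragraph{Geodesics in coordinate subspaces.}
The theorem applies to each coordinate section of $Q$. If all the points
$(A_i:A_j:A_l)$, $i<j<l$, are transcendental, then the algebraic geodesics
other than the ellipses in coordinate planes form at most one family per
coordinate subspace. So there are fewer than $2^{n+1}$ families in all.

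\paragraph{Example.}
Let $A_i=\tau^i$ with $\tau>1$ transcendental. In a coordinate section of
dimension at least 2, let $i<j$ be the two smallest indices and $l$ the
largest. Then $A_j^{l-i}=A_i^{l-j}A_l^{j-i}$. This relation fails at the point
in item 2). So the only algebraic geodesics on this ellipsoid are the ellipses
in the coordinate planes.

\section{Polhodes and cutting hypersurfaces in $\R^{n+1}$}

The equations in \cite{Fed} rely on explicit formulas for a second elliptic
cover, which confines them to $n=2$. The following elementary substitute needs
only the degree $N$ and the initial data.

By analogy with \cite{Fed}, we call the Zariski closure of the curve
$$
(A_1^2X_1^2:\dots:A_{n+1}^2X_{n+1}^2)=(q_1^2:\dots:q_{n+1}^2)
\in{\mathbb P}^n
$$
the {\it polhode} of the geodesic. By (\ref{neu}), the derivative $d/ds$ acts
on functions of $q$ and $p=q'$ as the polynomial vector field
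$$
\partial=\sum_i\Big(p_i\frac{\partial}{\partial q_i}
+(u-A_i)q_i\frac{\partial}{\partial p_i}\Big),\qquad u=(Aq,q)-(p,p).
$$

\begin{proposition}\label{cut}
Let a geodesic belong to a family of degree $N$. Its polhode has degree at
most $2N$. A form $H$ of degree $d$ vanishes on the polhode if and only if, at
one point of the geodesic,
\begin{equation}\label{jets}
\partial^{\,k}H(q_1^2,\dots,q_{n+1}^2)=0,\qquad k=0,1,\dots,2Nd .
\end{equation}
For $d=2N$ the solutions $H$ of this linear system have the polhode as their
common zero set.
\end{proposition}

\noindent{\it Proof.} The $q_i^2$ are linear combinations of the coefficients
of $U_Z$. By (H3) they are elliptic functions of $s$ on a translate of
$\cal E$, with poles bounded by one divisor of degree
$2\Theta\cdot{\cal E}=2N$. This bounds the degree of the polhode. The function
$H(q_1^2,\dots,q_{n+1}^2)$ has at most $2Nd$ poles, so it vanishes identically
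if it has a zero of higher order. Finally, a projective curve of degree at
most $2N$ is the intersection of the cones over its generic plane projections,
and these cones have degree at most $2N$. $\square$
\medskip

The hypersurfaces $H(A_1^2X_1^2,\dots,A_{n+1}^2X_{n+1}^2)=0$ cut out on $Q$ an
algebraic curve containing the geodesic and its mirror images. They have
degree $4N$, as do the cutting cylinders of \cite{Fed} for $n=2$.

\section{The triaxial case: the Hermite and Darboux covers}

\paragraph{The 3:1 cover.}
The Hermite spectrum is $(-\sqrt{3g_2},\,3e_1,\,3e_2,\,3e_3,\,\sqrt{3g_2})$,
where $e_1<e_2<e_3$ are the roots of $4x^3-g_2x-g_3$ \cite[Section 5]{Fed}.
Normalize it to $(0,\theta,\eta_-,\eta_+,1)$. Since
$g_2=4(e_1^2+e_1e_j+e_j^2)$ for $j=2,3$, the numbers $\eta_\pm$ are the roots
of
\begin{equation}\label{conic}
16(\theta^2+\theta\eta+\eta^2)-24(\theta+\eta)+9=0,\qquad0<\theta<\tfrac14 .
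\end{equation}
Let $\theta$ be transcendental and let $\eta$ be either root. By Theorem
\ref{main}, the algebraic geodesics on $\theta X_1^2+\eta X_2^2+X_3^2=1$ are
precisely the three principal ellipses and the Hermite family of \cite{Fed}.

\paragraph{The 4:1 cover and an ellipsoid with two families.}
In the branch points of the Darboux curve \cite[Section 6]{Fed} put
$e_3-e_1=1$ and $r^2=4-3(e_3-e_2)$, and subtract $6e_1$. The spectrum becomes
$$
\big(0,\ (r-1)^2,\ y_-,\ y_+,\ (r+1)^2\big),\qquad
y_-+y_+=\frac{14+4r^2}{3},\quad y_-y_+=9,\quad1<r<2 .
$$
For transcendental $r$, the Darboux family is again the only one on each of
the two corresponding triaxial ellipsoids.

Now let $r$ be the real root of
\begin{equation}\label{cubic}
16r^3-48r^2+56r-27=0 .
\end{equation}
It lies between $5/4$ and $3/2$, and (\ref{cubic}) says that $y_+=4r$. The
reflection $z\mapsto(r+1)^2-z$ then preserves the set
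$\{0,(r-1)^2,4r,(r+1)^2\}$, and it preserves tangency. It does not fix
$y_-=9/(4r)$, because $2y_-<4<(r+1)^2$. Hence the ellipsoid
$$
(r-1)^2X_1^2+4r\,X_2^2+(r+1)^2X_3^2=1
$$
carries two different families of degree 4. Their unmarked branch points are
$9/(4r)$ and $(r+1)^2-9/(4r)$.

\begin{theorem}\label{dense}
The shapes of triaxial ellipsoids that carry at least two families of
algebraic geodesics form a countable dense set.
\end{theorem}

\noindent{\it Proof.} By Theorem \ref{main} these shapes are algebraic, so
there are countably many. Take any shape $(\theta_0:\eta_0:1)$ and two
admissible spectra
$$
Z^0=(0,\theta_0,y,\eta_0,1),\qquad\tilde Z^0=(0,\theta_0,\eta_0,\tilde y,1).
$$
On their leaves consider $f(\theta)=z_3(\theta)-\tilde z_2(\theta)$. Then
$f(\theta_0)=0$. Proposition \ref{rigid} does not require tangency, and it
shows that $f\not\equiv0$. Choose $\theta_1$ as close to $\theta_0$ as we
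wish, with $f(\theta_1)\ne0$.

By Lemma \ref{local}, a small change of the coordinate $z_3$ of $Z^0$ makes
$f(\theta_0)$ and $f(\theta_1)$ have opposite signs. This remains true when
the cycles $\delta_\pm,\tilde\delta_\pm$ are replaced by sufficiently close
rational combinations of gap or band cycles. The new leaves are tangential,
and $f$ vanishes at some point between $\theta_0$ and $\theta_1$. There both
spectra are admissible for one ellipsoid, whose shape is close to the given
one. They are different, since their unmarked points lie on opposite sides of
$A_2$. $\square$

\subsection*{Conclusion}
In every dimension, all but countably many shapes of ellipsoids with distinct
axes carry at most one family of full algebraic geodesics. For a
transcendental shape, finding one admissible tangential cover therefore
completes the list of these geodesics, and (\ref{jets}) gives their equations.

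Transcendence was used only to pass from one ellipsoid to a curve of
ellipsoids. The argument gives no bound for algebraic shapes, where uniqueness
fails for $n=2$ by Theorem \ref{dense}. We do not know whether a triaxial
ellipsoid can carry three families, or whether an ellipsoid of dimension
$n\ge3$ can carry two.

\end{document}
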